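\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\re}{{\mathbb{R}}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cH}{{\mathcal{H}}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\bf Regular Cantor sets can be separated}

\vskip .1in

\centerline{\Large\bf by stretching finitely many gaps}

\vskip .4in

\noindent
{\bf 1. Introduction:} Two sufficiently thick regular Cantor sets which are
interleaved cannot be pulled apart by a small $C^2$ perturbation. This is the
mechanism behind Newhouse's open sets of non-hyperbolic surface diffeomorphisms
([N], see also [PT]). Moreira and Yoccoz ([MY]) proved that such stable
intersections occur, after a translation, for typical pairs whose Hausdorff
dimensions add up to more than one. In the $C^1$ topology things are different.
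Ures ([U]) found that thickness vanishes generically, and Moreira ([M]),
answering a question of Bonatti, showed that no stable intersection survives.
We give a short proof of his result, which is the following

\vskip .2in

\noindent
{\bf Theorem 1.} {\it Every $C^1$-neighbourhood of a pair of regular Cantor
sets contains a pair of disjoint regular Cantor sets.

Furthermore, there is a residual set of pairs $(K,K')$ of $C^1$-regular Cantor
sets for which $K-K'=\{x-y\mid x\in K,\ y\in K'\}$ contains no interval, and is
therefore a Cantor set.}

\vskip .2in

This theorem is a basic tool in the work [MMP] on the Benedicks--Carleson toy
models. Its analogue in higher dimensions is false ([A]).

The proof in [M] creates very large gaps near a subset of $K$ whose first
iterates, under the map $\psi$ defining $K$, are pairwise disjoint. The set
$K\cap K'$ need not have this property, and most of the work goes into
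overcoming this. One studies multiple intersections of images of $K\cap K'$,
removes those of high multiplicity by a dimension estimate in a family with
several parameters, and then lowers the multiplicity by backward induction,
controlling the geometry of the perturbed sets at every step.

None of these steps is needed here. We keep $\psi$ fixed throughout the
construction and look for a diffeomorphism $h$ with $h(K)\cap K'=\emptyset$
which only stretches finitely many gaps of $K$. The derivative $h'$ may be
large, but $h\circ\psi\circ h^{-1}$ is $C^1$-close to $\psi$ as soon as $h$ is
uniformly close to the identity and $h'\circ\psi-h'$ is small. The point is that
$h'=1$ near $K$. Hence a further stretching, done close enough to $K$, meets
exactly the same geometry as before, and its error does not add to the earlier
ones, because their supports are disjoint. So we can remove the intersection
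from one small interval at a time, and a small interval around a point with
infinite orbit automatically has disjoint first iterates.

Several ideas are taken from [M]: spreading a large distortion over many
disjoint iterates, sliding small pieces of $K$ into gaps of $K'$, avoiding
preperiodic points by a translation, and deducing the second assertion from the
first. Perturbations along towers appear in a related setting in [AB].
Obtaining $C^1$-close conjugates from approximate solutions of a cohomological
equation is also a known device, see for instance [Na]. Lemma 1 below is
classical (cf.\ [PT]), and we prove it for completeness.

\vskip .2in

\noindent
{\bf 2. Proofs of the results:}

A {\it $C^k$-regular Cantor set}, $k\ge1$, is a Cantor set $K\subset\re$ given
with pairwise disjoint compact intervals $I_1,\dots,I_r$ (its {\it Markov
partition}), whose union we call $I$, and with a $C^k$ map $\psi$ on a
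neighbourhood of $I$, such that:

\begin{itemize}
\item[i)] $|\psi'|>1$, and each $\psi(I_j)$ is the convex hull of some of the
intervals $I_s$;
\item[ii)] $K$ is the set of points whose forward orbit stays in $I$;
\item[iii)] $\psi^m(K\cap I_j)=K$ for all $j$ and all large $m$.
\end{itemize}

\noindent
Two such sets are {\it $C^1$-close} if the corresponding endpoints of their
Markov partitions are close and their maps are $C^1$-close. From i) and ii) we
get
\begin{equation}\label{inv}
\psi(\partial I)\subset\partial I\subset K
\qquad\text{and}\qquad I\cap\psi^{-1}(K)=K .
\end{equation}
We fix a compact neighbourhood $W$ of $I$ in the domain of $\psi$, so small that
$\psi(W\setminus I)$ does not meet $I$. This is possible by i).

\vskip .2in

\noindent
{\bf Lemma 1.} {\it For each $C^2$-regular Cantor set $K$ there is $c\in(0,1)$
such that every compact interval $J$ with $0<|J|\le1$ contains a compact interval
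of length $c|J|$ disjoint from $K$. In particular, $K$ has Lebesgue measure zero.}

\vskip .2in

\noindent
{\bf Proof:} Take $\rho>0$ such that $W$ contains the $\rho$-neighbourhood of
$K$. Since $K$ is compact and has empty interior, there is $\gamma>0$ such that
every interval of length at least $\rho$ contains a compact interval of length
$\gamma$ disjoint from $K$.

We may suppose that $J$ meets $K$. Then its iterates meet $K$, so they lie in
$W$ and grow geometrically as long as they are shorter than $\rho$. Let $m\ge0$
be the first time at which $|\psi^m(J)|\ge\rho$. Then
$\sum_{i=0}^m|\psi^i(J)|\le C$, with $C$ independent of $J$. As $\log|\psi'|$ has
bounded derivative on $W$, it follows that $|(\psi^m)'(x)/(\psi^m)'(y)|\le D$ for
$x,y\in J$, with $D$ independent of $J$. Choose in $\psi^m(J)$ a compact interval
of length $\gamma$ disjoint from $K$. Its preimage in $J$ is disjoint from $K$ and
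has length at least $\gamma|J|/(CD)$. The last assertion holds because $K$ has no
Lebesgue density point. $\qed$

\vskip .2in

For the next two lemmas we fix $C^2$-regular Cantor sets $K$ and $K'$, a constant
$c$ which works in Lemma 1 for both, and $\ve>0$. The symbols $I$, $W$, $\psi$
refer to $K$, and $\|\cdot\|$ is the supremum norm on $\re$. We put
$$M=4/c^2\qquad\text{and}\qquad n=\lceil M/\ve\rceil .$$

Let $\cC$ be the set of continuous functions $f:\re\to[0,\infty)$ whose support is
a compact subset of the open set $I\setminus K$. For $f\in\cC$, define
$Tf=f\circ\psi$ on $I$ and $Tf=0$ elsewhere. By (\ref{inv}) we have $Tf\in\cC$,
and by the choice of $W$ we have $Tf=f\circ\psi$ on all of $W$. Our perturbations
will be taken from
$$\cH=\{h\in C^1(\re,\re)\mid h'=1+b,\text{ with } b\in\cC
\text{ and }\|Tb-b\|\le\ve\},$$
endowed with the {\it uniform} distance $\|h_1-h_2\|$. The identity belongs to
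$\cH$. Each $h\in\cH$ is a diffeomorphism of $\re$, and $h'=1$ on a neighbourhood
of $K$.

We first ignore the condition on $Tb-b$ and move a part of $K$ off $K'$. What
matters is that the bound $M$ depends neither on $h$ nor on $\delta$.

\vskip .2in

\noindent
{\bf Lemma 2.} {\it Let $h\in\cH$, let $U=(p,q)\subset I$ with $p,q\notin K$, and
let $\delta>0$. There is $v\in\cC$ with $v\le M$, whose support lies in $U$ and
within distance $\delta$ of $K$, such that the map $g(x)=h(x)+\int_p^x v$
satisfies $g(K\cap U)\cap K'=\emptyset$.}

\vskip .2in

\noindent
{\bf Proof:} The set $K\cap U$ is compact. Choose $s>0$ with
$2s\le\min\{c,\delta\}$, so small that every point $x$ within distance $2s$ of
$K\cap U$ lies in $U$ and satisfies $h'(x)=1$. For each $k\in\mathbb Z$, Lemma 1
gives a compact interval $G_k\subset[ks,(k+1)s]$ of length $cs$ disjoint from $K$.
Let $P_k$ be the open interval between $G_k$ and $G_{k+1}$. The $P_k$ cover $K$,
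and $G_k\cup P_k\subset[ks,(k+2)s]$. From now on we use only the finitely many
indices $k$ for which $P_k$ meets $K\cap U$. For these, $G_k\cup P_k$ lies in $U$
and within distance $\delta$ of $K$, and $h$ is a translation on $P_k$.

We choose numbers $t_k\in[0,2s/c]$ from left to right. Once the $t_j$ with $j<k$
are known, $h(P_k)+\sum_{j<k}t_j$ is an interval of length at most $2s$. Call its
left endpoint $a$. By Lemma 1, $[a,a+2s/c]$ contains an interval
$[a+t_k,a+t_k+2s]$ disjoint from $K'$. This defines $t_k$, and
$h(P_k)+\sum_{j\le k}t_j$ is disjoint from $K'$.

On each $G_k$ let $v$ be the tent function with base $G_k$ and integral $t_k$, and
let $v=0$ elsewhere. The tents have heights $2t_k/(cs)\le M$, and
$g=h+\sum_{j\le k}t_j$ on $P_k$. $\qed$

\vskip .2in

Now we restore the condition on $Tb-b$, by letting $v$ fade out along orbits. Call
an open interval $U$ {\it free} if its endpoints are not in $K$ and
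$U,\psi(U),\dots,\psi^{3n}(U)$ are pairwise disjoint subsets of $I$.

\vskip .2in

\noindent
{\bf Lemma 3.} {\it If $U$ is free, then
$\cH_U=\{h\in\cH\mid h(K\cap U)\cap K'=\emptyset\}$ is open and dense in $\cH$.}

\vskip .2in

\noindent
{\bf Proof:} It is open because $K\cap U$ and $K'$ are compact. To prove density,
let $h\in\cH$ and $b=h'-1$, write $U=(p,q)$, and take $v$ and $g$ from Lemma 2
for a small $\delta$.

The map $\psi^n$ is a diffeomorphism from $U$ onto $V=\psi^n(U)$. Let
$f=v\circ(\psi^n|_U)^{-1}$ on $V$ and $f=0$ elsewhere. Then $f\le M$, and
$f\in\cC$ by (\ref{inv}). Since $\psi^i(V)\cap V=\emptyset$ for $1\le i\le2n$, the
sets $V_j=(\psi|_I)^{-j}(V)$, $0\le j\le2n$, are pairwise disjoint. The function
$T^jf$ vanishes outside $V_j$, and on $U\subset V_n$ we have $T^nf=v$. Define
$$u=\sum_{j=0}^{2n}\Bigl(1-\frac{|j-n|}{n}\Bigr)T^jf\in\cC,
\quad\text{so that}\quad
Tu-u=\frac1n\sum_{j=n+1}^{2n}T^jf-\frac1n\sum_{j=1}^{n}T^jf .$$
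The disjointness of the $V_j$ gives
$$u=v\ \text{ on } U,\qquad \|u\|\le M,\qquad \|Tu-u\|\le M/n\le\ve .$$

Let $\delta\to0$, keeping $h$, $U$ and $n$ fixed. The support of $v$ eventually
lies in any given neighbourhood of $K$. By (\ref{inv}) and compactness, the same
is true of the support of $f$, and then of the supports of $Tf,\dots,T^{2n}f$.
Since $Tb-b$ vanishes on a neighbourhood of $K$, for small $\delta$ the functions
$Tb-b$ and $Tu-u$ have disjoint supports, and so
$$\|T(b+u)-(b+u)\|=\max\{\|Tb-b\|,\|Tu-u\|\}\le\ve .$$
Thus $\tilde h(x)=h(x)+\int_p^xu$ belongs to $\cH$. It agrees with $g$ on $U$, so
$\tilde h\in\cH_U$. Finally, $\|\tilde h-h\|\le M\,{\rm Leb}(\supp u)$, which tends
to $0$ with $\delta$ because $K$ is a compact set of measure zero. $\qed$

\vskip .3in

\noindent
{\bf Proof of Theorem 1.} Let $(K,K')$ be a pair of regular Cantor sets. We begin
with two arbitrarily small changes. First, approximate $\psi$ in the $C^1$
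topology by a smooth map with the same values on $\partial I$. The intervals
$\psi(I_j)$ do not change, so the new map defines a regular Cantor set with the
same Markov partition. Doing likewise for $K'$, we may assume that both sets are
$C^2$-regular. Second, the set $E$ of points of $K$ with finite orbit is countable,
since $\psi|_I$ is finite-to-one and each branch of each iterate, being expanding,
has at most one fixed point. By Lemma 1, $E-K'$ has measure zero. So, after a small
translation of $K'$, we may assume that $E\cap K'=\emptyset$.

Fix a small $\ve>0$, and define $n$ and $\cH$ as above. Each $x\in K\cap K'$ has an
infinite orbit, which therefore avoids the finite invariant set $\partial I$. Hence
$x,\psi(x),\dots,\psi^{3n}(x)$ are distinct interior points of $I$, and $x$ lies in
a free interval. Cover $K\cap K'$ by finitely many free intervals $U_1,\dots,U_m$.
The compact set $F=K\setminus\bigcup_iU_i$ is disjoint from $K'$, so
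$h(F)\cap K'=\emptyset$ whenever $h$ is uniformly close to the identity. By
Lemma 3, the finite intersection $\cH_{U_1}\cap\dots\cap\cH_{U_m}$ is dense in
$\cH$. Therefore there are maps $h\in\cH$, as uniformly close to the identity as we
wish, with
$$h(K)\cap K'=\emptyset .$$

Write $h'=1+b$ and $\tilde\psi=h\circ\psi\circ h^{-1}$. For $x\in W$ we have
$$\left|\frac{\tilde\psi'(h(x))}{\psi'(x)}-1\right|
=\frac{|Tb(x)-b(x)|}{1+b(x)}\le\ve .$$
For small $\ve$, the map $\tilde\psi$ is thus expanding on $h(W)$, and it makes
$h(K)$ a regular Cantor set with Markov partition $h(I_1),\dots,h(I_r)$. If $h$ is
close enough to the identity, these intervals are close to $I_1,\dots,I_r$ and, by
the uniform continuity of $\psi$ and $\psi'$, the $C^1$ distance between
$\tilde\psi$ and $\psi$ on $W\cap h(W)$ is at most $2\ve\max_W|\psi'|$. Since $\ve$
is arbitrarily small, the disjoint pair $(h(K),K')$ is as close to $(K,K')$ as we
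wish. This proves the first assertion.

For $t\in\re$, let ${\cal O}_t$ be the set of pairs of $C^1$-regular Cantor sets
with $K\cap(K'+t)=\emptyset$. It is dense, by the first assertion applied to
$(K,K'+t)$. It is also open. Indeed, suppose that sets $K_i$, defined by maps
$\psi_i$, converge to $K$, and that points $x_i\in K_i$ converge to $x$. By
induction on $j$ we have $\psi_i^j(x_i)\to\psi^j(x)\in I$ for all $j\ge0$, so
$x\in K$. The same holds for $K'$, so a limit of pairs outside ${\cal O}_t$ is
outside ${\cal O}_t$. Hence $\bigcap_{t\in\mathbb Q}{\cal O}_t$ is residual. For a
pair in this set, $K-K'$ contains no rational number, and so no interval. It is
compact, and it has no isolated point because it is a union of translates of $K$.
It is therefore a Cantor set. $\qed$

\vskip .3in

\noindent
{\bf References}

\begin{itemize}

\item[{[A]}] M. Asaoka, Stable intersection of Cantor sets in higher dimension and
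robust homoclinic tangency of the largest codimension, {\it Trans. Amer. Math.
Soc.} 375 (2022).

\item[{[AB]}] A. Avila and J. Bochi, A generic $C^1$ map has no absolutely
continuous invariant probability measure, {\it Nonlinearity} 19 (2006);
arXiv:math/0605729.

\item[{[M]}] C. G. Moreira, There are no $C^1$-stable intersections of regular
Cantor sets, {\it Acta Math.} 206 (2011), 311--323; arXiv:0901.3131.

\item[{[MMP]}] C. Matheus, C. G. Moreira and E. R. Pujals, Axiom A versus Newhouse
phenomena for Benedicks--Carleson toy models, {\it Ann. Sci. \'Ec. Norm. Sup\'er.}
(4) 46 (2013), 857--878.

\item[{[MY]}] C. G. Moreira and J.-C. Yoccoz, Stable intersections of regular Cantor
sets with large Hausdorff dimensions, {\it Ann. of Math.} 154 (2001), 45--96.

\item[{[N]}] S. Newhouse, Nondensity of Axiom A(a) on $S^2$, in {\it Global
Analysis}, Proc. Sympos. Pure Math. XIV, Amer. Math. Soc., 1970, 191--202.

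\item[{[Na]}] A. Navas, Sur les rapprochements par conjugaison en dimension 1 et
classe $C^1$, {\it Compos. Math.} 150 (2014); arXiv:1208.4815.

\item[{[PT]}] J. Palis and F. Takens, {\it Hyperbolicity and sensitive chaotic
dynamics at homoclinic bifurcations}, Cambridge Univ. Press, 1993.

\item[{[U]}] R. Ures, Abundance of hyperbolicity in the $C^1$ topology, {\it Ann.
Sci. \'Ec. Norm. Sup\'er.} (4) 28 (1995), 747--760.

\end{itemize}

\end{document}
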